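\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\dd}{{\textup d}}
\newcommand{\uuu}{{\boldsymbol u}}
\newcommand{\www}{{\boldsymbol w}}
\newcommand{\fff}{{\boldsymbol f}}
\newcommand{\et}{{\boldsymbol e}_3}
\newcommand{\Ra}{\mathrm{Ra}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
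\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of exponential mixing for Rayleigh--B\'enard convection with noise in a boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"oldes and Shirikyan proved that three-dimensional convection at infinite Prandtl number is exponentially mixing when a bounded random heat source of large amplitude acts in a thin layer at the bottom. We give an elementary proof of their theorem, with the same hypotheses and conclusions. One background temperature profile yields both dissipativity and controllability. Unique continuation for the dual linearised system is derived from two inequalities for a first-order ordinary differential operator. Mixing then follows from a Doeblin--Fortet inequality, for which only translations of the noise are needed. The argument relies on no results beyond textbook ones.

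\medskip
\noindent
{\bf AMS subject classifications:} 35B60, 35Q35, 37A25, 76E06, 76M35

\smallskip
\noindent
{\bf Keywords:} Rayleigh--B\'enard convection, localised noise, exponential mixing, background profile, unique continuation
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s0}
A layer of fluid heated from below starts to move once buoyancy overcomes viscosity and thermal diffusion, and for strong heating the motion may be chaotic. If inertia is negligible, as it is in the Earth's mantle, the temperature~$T$, velocity~$\uuu$, and pressure~$p$ obey the Boussinesq system with infinite Prandtl number:
\begin{align}
\p_tT-\Delta T+\uuu\cdot\nabla T&=\eta(t,x),\label{temperature}\\
-\Delta\uuu+\nabla p&=\Ra\,T\et,\quad \diver\uuu=0.\label{velocity}
\end{align}
Here $\Ra>0$ is the Rayleigh number, $\et=(0,0,1)$, and~$\eta$ is a heat source. We work in the layer $D=\T^2\times(0,1)$, where $\T^2=\R^2/2\pi\Z^2$, and prescribe
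\begin{equation}\label{BC}
T\bigr|_{x_3=0}=T_b,\quad T\bigr|_{x_3=1}=T_u,\quad \uuu\bigr|_{\p D}=0
\end{equation}
with arbitrary constants $T_b$ and~$T_u$. The source is random and is renewed at integer times:
\begin{equation}\label{eta-form}
\eta(t,x)=\eta_k(t-k+1,x)\quad\mbox{for $k-1\le t<k$},
\end{equation}
where the~$\eta_k$ are independent, identically distributed, and vanish outside a layer $D_c=\T^2\times(0,c)$ of arbitrarily small thickness $c\in(0,1)$. The temperatures $T_k=T(k)$ then form a Markov process. Our subject is the following result of F\"oldes and Shirikyan~\cite{FS25}, stated in full as Theorem~\ref{t-main}.

\begin{mt}
Suppose that the~$\eta_k$ are bounded, non-degenerate in~$D_c$, and of sufficiently large amplitude. Then the process~$\{T_k\}$ has exactly one stationary measure. This measure is carried by~$H^2(D)$, and the law of~$T_k$ approaches it exponentially fast in the dual-Lipschitz metric over~$H^1(D)$.
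\end{mt}

We keep the general plan of~\cite{FS25}, in which mixing is deduced from controllability properties of the system and of its linearisation. Each of the three substantial parts of that plan is carried out by a simpler method.

\begin{description}
\item[\underline{\rm Dissipativity and control}]
In~\cite{FS25}, the absorbing set comes from the maximum principle, and the control from a finite-dimensional feedback, for which one has to establish well-posedness, stability, and the existence of a periodic solution. We subtract from~$T$ a profile~$\chi(x_3)$ that varies only in a very thin layer. The linear part of the equation becomes coercive, and any fixed source close to~$-\chi''$ brings all trajectories together.

\item[\underline{\rm Unique continuation}]
This is the main difficulty in~\cite{FS25}. It is resolved there by computing the dual velocity in~$D_c$ and propagating zeros across a family of curved surfaces with the Carleman estimates of Fabre and Lebeau~\cite{FL96}. We use only the vertical velocity and one weight depending on~$x_3$. In Fourier variables, the heat operator and the bilaplacian are products of factors $\p_3\pm\sigma$, and each factor is estimated by one integration by parts. Since we work in~$L^2$, neither backward uniqueness nor $H^3$ bounds are required.

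\item[\underline{\rm Criterion for mixing}]
The criterion quoted in~\cite{FS25} from~\cite{Shi21,JNPS21} rests on measurable couplings and on estimates for images of measures under nonlinear maps. We prove the criterion we need directly, using a partition of unity and translations of the noise.
\end{description}

Let us indicate where these ideas come from. Thin boundary layer profiles go back to Hopf~\cite{Hop41} and were brought into convection by Doering and Constantin~\cite{DC96,CD99}. Ding, Wen, and Li~\cite{DWL26} observed that a source which makes an energy-stable profile stationary suppresses convection. A profile that is constant outside~$D_c$ appears in~\cite{FS25} too, but it is not chosen to give coercivity. Factorisation into first-order operators is Calder\'on's approach to uniqueness~\cite{Cal58}, and inequality~\eqref{1D-minus} is of the type introduced by Tr\`eves~\cite{Tre59}. Coron and Guerrero~\cite{CG09} eliminated the pressure to obtain Carleman estimates for separate velocity components, and Le Balc'h~\cite{LB19} used Fourier series to control the Boussinesq system in a channel, linearised about a fluid at rest.

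The passage from an inequality of Doeblin--Fortet type~\cite{DF37} and irreducibility to a spectral gap follows Hairer and Mattingly~\cite{HM08}. The idea of compensating a change of initial state by a finite-dimensional change of a bounded noise is taken from~\cite{Shi15,KNS20}. Gao and Kuksin~\cite{GK26} give a recent account of the coupling approach for bounded noises, and Liu and Lu~\cite{LL26} prove a spectral gap criterion for white noise that is also based on compactness and dense range. For convection with white noise, see~\cite{FGRT15,FGRW16}. We know of no earlier proof of the Main Theorem other than the one in~\cite{FS25}.

\smallskip
Section~\ref{s-IBVP} deals with the deterministic equation. The theorem is formulated in Section~\ref{s-MR} and proved in Sections~\ref{s-mixing} and~\ref{s-density}. The appendix contains the criterion for mixing with its proof, and the statements of the three classical facts on linear equations that we use.

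\subsubsection*{Notation and conventions}
We set $J=[0,1]$ and write $H=L^2(D)$, with the norm~$\|\cdot\|$, and $V=H_0^1(D)$, with the norm $\|\nabla\cdot\|$. Poincar\'e's inequality reads $\pi\|v\|\le\|\nabla v\|$. The brackets $\langle\cdot,\cdot\rangle$ stand for the $L^2$ inner product, for the duality between~$V$ and~$V'$, and for the integral of a function against a measure. In addition:
\begin{itemize}
\item
$\HH$ is the set of $T\in H^1(D)$ that satisfy the first two conditions in~\eqref{BC}.
\item
$\XX(I)=L^2(I,V)\cap H^1(I,V')$ for a closed interval $I\subset J$, and $\XX=\XX(J)$. This space is continuously embedded into~$C(I,H)$.
\item
$E$ is the Hilbert space of functions in $L^2(J,H^2\cap V)\cap H^1(J,H)$ that vanish for $x_3>c$. We use only that it is continuously embedded into $L^2(J,V)$ and is dense in $L^2(J\times D_c)$, regarded as a subspace of $L^2(J,H)$.
\item
$\PP(Y)$ is the set of Borel probability measures on a metric space $(Y,d)$, and $\|\mu-\nu\|_L^*$ is the supremum of $|\langle f,\mu\rangle-\langle f,\nu\rangle|$ over all~$f$ with
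$$
\|f\|_L:=\sup_Y|f|+\sup_{0<d(y,y')\le1}\frac{|f(y)-f(y')|}{d(y,y')}\le1.
$$
\item
The value of a constant~$C$ may change from one formula to the next.
\end{itemize}

\section{Initial-boundary value problem}
\label{s-IBVP}

\subsection{Choice of a background profile}
Let~$\Gamma$ be the solution operator of the Stokes problem; see~(S) in Section~\ref{s-linear}. Then $\uuu=MT:=\Ra\,\Gamma(T\et)$, and the operator $M=(M_1,M_2,M_3)$ is bounded from~$H$ to $H^2\cap H_0^1\subset L^\infty$. We denote by~$C_0$ its norm from~$H$ to~$L^\infty$.

\begin{lemma}\label{l-profile}
There is a smooth function~$\chi(x_3)$, equal to~$T_b$ near $x_3=0$ and to~$T_u$ for $x_3\ge c/2$, such that the operator $Av=-\Delta v+\chi'M_3v$ satisfies
\begin{equation}\label{coercive}
\langle Av,v\rangle\ge\tfrac12\|\nabla v\|^2\quad\mbox{for $v\in V$}.
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi_0\in C^\infty(\R)$ equal to~$T_b$ on $(-\infty,\frac14]$ and to~$T_u$ on $[\frac12,\infty)$, and set $\chi(x_3)=\chi_0(x_3/\delta)$ with $0<\delta\le c$. Integration from the bottom shows that $\|z\|_{L^2(D_\delta)}\le\delta\|\nabla z\|$ for $z\in V$. Applying this to~$v$ and~$M_3v$, we get
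$$
|\langle\chi'M_3v,v\rangle|\le C\delta^{-1}\cdot\delta\|\nabla M_3v\|\cdot\delta\|\nabla v\|\le C\delta\|\nabla v\|^2,
$$
where~$C$ does not depend on~$\delta$. It remains to take~$\delta$ small.
\end{proof}

We fix this profile and write $T=\chi+v$, so that $\HH=\chi+V$. Since $\chi\et$ is a gradient, $M\chi=0$, and problem \eqref{temperature}--\eqref{BC} becomes
\begin{equation}\label{v-eq}
\p_tv+Av+B(v,v)=\eta+\chi'',\qquad v(0)=v_0,
\end{equation}
where $B(v,z)=\diver(z\,Mv)=Mv\cdot\nabla z$. The bilinear map~$B$ satisfies
\begin{equation}\label{B-bounds}
\|B(v,z)\|_{V'}\le C_0\|v\|\,\|z\|,\quad
\|B(v,z)\|\le C_0\|v\|\,\|\nabla z\|,\quad
\langle B(v,z),z\rangle=0,
\end{equation}
with $z\in V$ in the last two relations. Since $H^1\subset L^4$ and~$Mv$ vanishes on~$\p D$, we also have
\begin{equation}\label{B-V}
\|B(v,z)\|_V\le C\|v\|\,\|z\|_{H^2}.
\end{equation}

\subsection{Existence and regularity of the resolving operator}
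Given $v^1,v^2\in\XX$, consider the linear problem
\begin{equation}\label{lin-eq}
\p_t\theta+L(t)\theta=h,\quad\theta(0)=\theta_0,\qquad L\theta:=A\theta+B(v^1,\theta)+B(\theta,v^2).
\end{equation}
For $v^1=v^2$, this is the linearisation of~\eqref{v-eq}. If~$v^1$ and~$v^2$ solve~\eqref{v-eq} with the same~$\eta$, then $\theta=v^1-v^2$ solves~\eqref{lin-eq} with $h=0$. By~\eqref{coercive} and~\eqref{B-bounds},
\begin{equation}\label{L-lower}
\langle L\theta,\theta\rangle\ge\tfrac12\|\nabla\theta\|^2-C_0\|v^2\|\,\|\theta\|\,\|\nabla\theta\|.
\end{equation}
Hence Lions' theorem (see~(L) in Section~\ref{s-linear}) provides a unique solution $\theta\in\XX$ of~\eqref{lin-eq}, and
\begin{equation}\label{lin-bound}
\|\theta\|_\XX\le C\bigl(\|\theta_0\|+\|h\|_{L^2(J,V')}\bigr),
\end{equation}
where~$C$ depends only on a bound for~$v^1$ and~$v^2$ in $C(J,H)$.

\begin{proposition}\label{p-EU}
For $v_0\in H$ and $\eta\in L^2(J,H)$, problem~\eqref{v-eq} has a unique solution $v\in\XX$, and
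\begin{equation}\label{dissipation}
\|v(t)\|\le e^{-t}\|v_0\|+\|\eta+\chi''\|_{L^2(J,H)},\quad t\in J.
\end{equation}
The map $\sS:H\times L^2(J,H)\to H$, $(v_0,\eta)\mapsto v(1)$, is smooth. Its derivative takes $(\theta_0,h)$ to~$\theta(1)$, where~$\theta$ solves~\eqref{lin-eq} with $v^1=v^2=v$.
\end{proposition}

\begin{proof}
Set $g=\eta+\chi''$. Pairing~\eqref{v-eq} with~$2v$ gives $\p_t\|v\|^2+\|\nabla v\|^2\le\|g\|^2+\|v\|^2$. As $\pi^2/2>3$, it follows that
\begin{equation}\label{energy}
\p_t\|v\|^2+2\|v\|^2+\tfrac12\|\nabla v\|^2\le\|g\|^2,
\end{equation}
which implies~\eqref{dissipation}. On $I=[0,t_0]$, the bilinear map~$B$ acts from $C(I,H)^2$ to $L^2(I,V')$ with norm at most $C_0\sqrt{t_0}$. By~(L), the map taking~$v$ to the solution~$z$ of $\p_tz+Az=g-B(v,v)$, $z(0)=v_0$, is therefore a contraction of a ball in $C(I,H)$, for some~$t_0$ that depends only on a bound for $\|v_0\|+\|g\|_{L^2(J,H)}$. In view of~\eqref{dissipation}, the local solution extends to~$J$.

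The map $v\mapsto(v(0),\p_tv+Av+B(v,v))$ is a continuous polynomial from~$\XX$ to $H\times L^2(J,V')$. By the unique solvability of~\eqref{lin-eq}, it is injective and its derivative is invertible everywhere. This proves uniqueness, and the inverse function theorem gives the remaining assertions.
\end{proof}

The strong solutions considered in~\cite{FS25} belong to $\chi+\XX$, so they coincide with ours.

\subsection{Smoothing and compact absorbing set}

\begin{proposition}\label{p-smoothing}
If $\|v_0\|$, $\|v_0'\|$, and $\|\eta\|_E$ do not exceed~$R$, then
\begin{gather}
v(t)\in H^2\cap V,\quad t^2\|v(t)\|_{H^2}\le C_R\quad\mbox{for $0<t\le1$},\label{H2}\\
\|\sS(v_0,\eta)-\sS(v_0',\eta)\|_V\le C_R\|v_0-v_0'\|.\label{H-V}
\end{gather}
Moreover, the operator $D_v\sS(v_0,\eta):H\to H$ is compact.
\end{proposition}

\begin{proof}
We use the estimates~(P) of Section~\ref{s-linear}. By~\eqref{energy}, $v$ is bounded in $C(J,H)\cap L^2(J,V)$. Hence, by~\eqref{B-bounds}, the function
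$$
F:=(\p_t-\Delta)v=\eta+\chi''-\chi'M_3v-B(v,v)
$$
is bounded in $L^2(J,H)$. Since $(\p_t-\Delta)(tv)=v+tF$, we obtain a bound for~$tv$ in $L^2(J,H^2)$. Then~\eqref{B-V} bounds~$tF$ in $L^2(J,V)$, and the equation $(\p_t-\Delta)(t^2v)=2tv+t^2F$ gives~\eqref{H2}.

Let~$\theta$ solve~\eqref{lin-eq} with $h=0$, where $v^1,v^2$ are solutions as above. By~\eqref{lin-bound} and~\eqref{B-bounds}, the norm of $(\p_t-\Delta)(t\theta)$ in $L^2(J,H)$ is at most $C_R\|\theta_0\|$. Therefore $\|\theta(1)\|_V\le C_R\|\theta_0\|$. This proves~\eqref{H-V} and shows that~$D_v\sS$ is bounded from~$H$ to~$V$.
\end{proof}

\begin{corollary}\label{c-absorbing}
For any compact set $\KK\subset E$, there is a set $X\subset H^2\cap V$, compact in~$V$, such that $\sS(X\times\KK)\subset X$. Moreover, any sequence $v_k=\sS(v_{k-1},\zeta_k)$ with $v_0\in H$ and $\zeta_k\in\KK$ lies in~$X$ for $k\ge n(v_0):=1+\lceil\log_2(1+\|v_0\|)\rceil$.
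\end{corollary}

\begin{proof}
Let~$r$ be the maximum of $\|\zeta+\chi''\|_{L^2(J,H)}$ over $\zeta\in\KK$. By~\eqref{dissipation}, we have $\|v_k\|\le\frac12\|v_{k-1}\|+r$, whence $\|v_k\|\le2^{-k}\|v_0\|+2r$. Thus, the closed ball $\BB=\{\|v\|\le2r+1\}$ is invariant and contains~$v_k$ for $k\ge n(v_0)-1$. By~\eqref{H2}, the closure~$X$ of $\sS(\BB\times\KK)$ in~$V$ has the required properties.
\end{proof}

\section{Main result}
\label{s-MR}
Our assumption on the random variables in~\eqref{eta-form} is the one made in~\cite{FS25}.

\begin{itemize}
\item[\bf(D)]
{\sl For some orthonormal basis~$\{\varphi_j\}$ of~$E$ and some $a>0$, we have
$$
\eta_k=a\sum_{j=1}^\infty b_j\xi_j^k\varphi_j,\qquad b_j>0,\quad\sum_{j=1}^\infty b_j^2<\infty.
$$
The random variables~$\xi_j^k$ are independent and take values in $[-1,1]$, and~$\xi_j^k$ has a density $\rho_j\in C^1(\R)$ with $\rho_j(0)>0$.}
\end{itemize}
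Let~$\ell$ be the law of~$\eta_k$. Its support is the compact set
\begin{equation}\label{support}
\KK=\Bigl\{a\sum\nolimits_jb_js_j\varphi_j:s_j\in\operatorname{supp}\rho_j\mbox{ for all $j$}\Bigr\}\subset E.
\end{equation}
We write~$E_N$ for the span of $\varphi_1,\dots,\varphi_N$. The temperature at time~$k$ equals $T_k=\chi+v_k$, where
\begin{equation}\label{RDS}
v_k=\sS(v_{k-1},\eta_k),\quad k\ge1.
\end{equation}
Let~$\PPPP_k$ and~$\PPPP_k^*$ be the Markov operators of this process on functions and on measures. The following statement is Theorem~3.1 in the arXiv version of~\cite{FS25}.

\begin{theorem}\label{t-main}
Fix $\Ra$, $T_b$, $T_u$, $c$, and the sequences $\{\varphi_j\}$, $\{b_j\}$, $\{\rho_j\}$ in~{\rm(D)}. There is $a^*>0$ such that the following holds for every $a\ge a^*$.
\begin{description}
\item[Uniqueness.]
The process~$\{T_k\}$ has exactly one stationary measure $\mu\in\PP(\HH)$, and $\mu(H^2\cap\HH)=1$.
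\item[Exponential mixing.]
For some $C,\gamma>0$ and all $\lambda\in\PP(\HH)$,
\begin{equation}\label{mixing}
\|\PPPP_k^*\lambda-\mu\|_L^*\le Ce^{-\gamma k}\Bigl(1+\int_\HH\|T\|_{H^1}\lambda(\dd T)\Bigr),\quad k\ge0,
\end{equation}
where~$\HH$ is endowed with the $H^1$ metric.
\end{description}
\end{theorem}

The proof consists in applying Theorem~\ref{t-criterion} to~\eqref{RDS} on the set~$X$ of Corollary~\ref{c-absorbing}, with the $L^2$ metric. After Section~\ref{s-IBVP}, two of its hypotheses remain to be checked:
\begin{itemize}
\item[\bf(a)]
{\sl any two trajectories can be brought close to each other by controls in~$\KK$} (Section~\ref{s-control});
\item[\bf(b)]
{\sl the image of $D_\eta\sS$ is dense in~$H$} (Section~\ref{s-density}).
\end{itemize}
The $H^1$ metric is then recovered from~\eqref{H-V}.

\begin{remark}
The size of~$a$ matters only for~(a). Thus, the conclusions are true for any $a>0$ for which Hypothesis~(H$_2$) of Theorem~\ref{t-criterion} holds. This includes the case of approximate controllability to a point considered in~\cite{FS25}.
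\end{remark}

\section{Proof of exponential mixing}
\label{s-mixing}

\subsection{Reduction to Theorem~\ref{t-criterion}}
Assume that~(a) and~(b) are established, and identify~$\HH$ with~$V$ by the shift $T=\chi+v$. Theorem~\ref{t-criterion} gives a stationary measure~$\mu$ on $X\subset H^2\cap V$. By compactness, $H$ and~$V$ induce the same topology on~$X$, so $\mu\in\PP(V)$.

Let $\|f\|_L\le1$ for the $H^1$ metric. By~\eqref{H-V}, the function~$\PPPP_1f$ is Lipschitz on~$X$ for the $L^2$ metric, with a constant independent of~$f$. Applying Theorem~\ref{t-criterion} to it, we find $C\ge2$ and $q\in[\frac12,1)$ such that
$$
|\PPPP_kf(v)-\langle f,\mu\rangle|\le Cq^k\quad\mbox{for $v\in X$, $k\ge0$}.
$$
Now let $v\in V$, and let $n=n(v)$ be as in Corollary~\ref{c-absorbing}. Then
\begin{equation}\label{pointwise}
|\PPPP_kf(v)-\langle f,\mu\rangle|\le Cq^{k-n}\le4Cq^k(1+\|v\|),\quad k\ge0.
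\end{equation}
Indeed, the first inequality follows from the Markov property if $k\ge n$ and from $|f|\le1$ if $k<n$. The second holds because $q^{-n}\le2^n$.

Integration of~\eqref{pointwise} against~$\lambda$ gives~\eqref{mixing}. If $\nu\in\PP(V)$ is stationary, then~\eqref{pointwise} and dominated convergence show that $\langle f,\nu\rangle=\langle\PPPP_kf,\nu\rangle\to\langle f,\mu\rangle$. Hence $\nu=\mu$.

\subsection{Global contraction by a single control}
\label{s-control}
Set $\e=1/(4C_0)$. The function~$\chi''$ vanishes outside~$D_c$, and $\bigcup_NE_N$ is dense in $L^2(J\times D_c)$. We can therefore fix $\zeta=\sum_{j\le N}c_j\varphi_j$, independent of~$a$, such that
$$
\|\zeta+\chi''\|_{L^2(J,H)}\le\e.
$$
Choose~$a^*$ so that $\rho_j(c_j/(ab_j))>0$ for all $j\le N$ and $a\ge a^*$. By~\eqref{support}, we have $\zeta\in\KK$ for these~$a$.

Consider~\eqref{v-eq} for $t\ge0$, with the source~$\zeta$ repeated on every unit interval, and let~$v^*$ be the solution issued from zero. Inequality~\eqref{dissipation} gives $\|v^*(k)\|\le2\e$ at integer times, and then $\|v^*(t)\|\le3\e$ for all $t\ge0$. Let~$v$ be any other solution and let $\theta=v-v^*$. By~\eqref{L-lower} with $v^2=v^*$ and Poincar\'e's inequality,
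$$
\tfrac12\p_t\|\theta\|^2\le-\tfrac12\|\nabla\theta\|^2+\tfrac34\|\theta\|\,\|\nabla\theta\|\le-\tfrac14\|\nabla\theta\|^2\le-\|\theta\|^2.
$$
Thus $\|v(m)-v^*(m)\|\le e^{-m}\|v_0\|$. Under the control $(\zeta,\dots,\zeta)\in\KK^m$, any two points of~$X$ are taken to points at distance at most $2e^{-m}\max_X\|v\|$. This proves~(a), in the form of Hypothesis~(H$_2$).

\section{Density of the image of the derivative}
\label{s-density}
In this section we prove~(b), which completes the proof of Theorem~\ref{t-main}.

\begin{proposition}\label{p-density}
For any $v_0\in H$ and $\eta\in E$, the operator $D_\eta\sS(v_0,\eta):E\to H$ has dense image.
\end{proposition}

\subsection{Reduction to unique continuation}
Let $I=[\frac12,1]$. By~\eqref{H2}, the functions $T=\chi+v$ and $\uuu=Mv$ are bounded on $I\times D$. The linearised operator is $L\theta=-\Delta\theta+\uuu\cdot\nabla\theta+\diver(T\,M\theta)$. Since~$\Gamma$ is symmetric,
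$$
\langle\diver(T\,M\theta),\psi\rangle=-\langle M\theta,T\nabla\psi\rangle=-\langle\theta\et,\Gamma(\Ra\,T\nabla\psi)\rangle.
$$
Hence the dual equation $\p_t\psi=L^*\psi$ has the form
\begin{equation}\label{dual}
\p_t\psi+\Delta\psi+\uuu\cdot\nabla\psi+w_3=0,\qquad\www=\Gamma(\Ra\,T\nabla\psi).
\end{equation}

Let $\psi_1\in H$ be orthogonal to the image of~$D_\eta\sS$. By~\eqref{lin-bound} and the density of~$E$, we have $\langle\theta(1),\psi_1\rangle=0$ whenever~$\theta$ solves~\eqref{lin-eq} with $v^1=v^2=v$, $\theta_0=0$, and $h\in L^2(J\times D_c)$. Applying~(L) to~$L^*$ in reversed time, we obtain a solution $\psi\in\XX(I)$ of~\eqref{dual} with $\psi(1)=\psi_1$. If~$h$ vanishes for $t<\frac12$, then $\theta(\frac12)=0$, and
$$
0=\langle\theta(1),\psi_1\rangle=\int_I\p_t\langle\theta,\psi\rangle\,\dd t=\int_I\langle h,\psi\rangle\,\dd t.
$$
Thus $\psi=0$ on $I\times D_c$. Since $\psi\in C(I,H)$, the next lemma gives $\psi_1=0$ and proves Proposition~\ref{p-density}.

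\begin{lemma}\label{l-UC}
Let $\uuu,T\in L^\infty(I\times D)$. If a solution $\psi\in\XX(I)$ of~\eqref{dual} vanishes on $I\times D_c$, then it vanishes on $I\times D$.
\end{lemma}

\subsection{Weighted estimates}
For $\tau\ge1$ and a function~$y$ on $(0,1)$, on~$D$, or on $I\times D$, we set
$$
\|y\|_\tau^2=\int e^{\tau(2-x_3)^2}|y|^2,
$$
the integral being taken over the domain of~$y$. For functions of~$x_3$ alone, we write~$\p$ or a prime instead of~$\p_3$.

\begin{lemma}\label{l-1D}
Let $\sigma\in\mathbb C$, $\operatorname{Re}\sigma\ge0$, and let $y\in H^1(0,1)$ be complex-valued. Then
\begin{align}
(\tau+\operatorname{Re}\sigma)\|y\|_\tau&\le\|(\p+\sigma)y\|_\tau&&\mbox{if $y(0)=0$},\label{1D-plus}\\
\sqrt\tau\,\|y\|_\tau&\le\|(\p-\sigma)y\|_\tau&&\mbox{if $y(0)=y(1)=0$}.\label{1D-minus}
\end{align}
\end{lemma}

\begin{proof}
Multiplying~$y$ by $e^{\pm ix_3\operatorname{Im}\sigma}$, we may assume that~$\sigma$ is real. Set $Y=e^{\tau(2-x_3)^2/2}y$ and $b_\pm=\tau(2-x_3)\pm\sigma$. Then $\|y\|_\tau=\|Y\|$ and $\|(\p\pm\sigma)y\|_\tau=\|Y'+b_\pm Y\|$, with the norms on the right taken in $L^2(0,1)$. In the first case,
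$$
\|Y'+b_+Y\|\,\|Y\|\ge\operatorname{Re}\int(Y'+b_+Y)\overline Y=\tfrac12|Y(1)|^2+\int b_+|Y|^2\ge(\tau+\sigma)\|Y\|^2.
$$
In the second case, we expand the square and keep only the cross term:
\[
\|Y'+b_-Y\|^2\ge\int b_-\bigl(|Y|^2\bigr)'=-\int b_-'|Y|^2=\tau\|Y\|^2.\qedhere
\]
\end{proof}

\begin{lemma}[Heat operator]\label{l-heat}
Let $z\in\XX(I)$ vanish on $I\times D_c$ and at both endpoints of~$I$, and let $g:=(\p_t+\Delta)z\in L^2(I\times D)$. Then
$$
\tau^3\|z\|_\tau^2+\tau\|\nabla z\|_\tau^2\le13\,\|g\|_\tau^2.
$$
\end{lemma}

\begin{proof}
Expand~$z$ and~$g$ in the functions $e^{i(\omega t+l_1x_1+l_2x_2)}$ with $\omega\in4\pi\Z$ and $l\in\Z^2$. Since~$z$ vanishes at the endpoints of~$I$, its coefficients $\hat z\in H_0^1(0,1)$ satisfy
$$
(\p+\sigma)(\p-\sigma)\hat z=\hat g,\qquad\sigma^2=|l|^2-i\omega.
$$
In particular, $\hat z\in H^2(0,1)$. As $\operatorname{Re}(\sigma^2)\ge0$, we can choose the root so that $|l|\le|\sigma|\le2\operatorname{Re}\sigma$. The function $y=(\p-\sigma)\hat z$ vanishes on $(0,c)$, and Lemma~\ref{l-1D} gives
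$$
(\tau+\operatorname{Re}\sigma)\|y\|_\tau\le\|\hat g\|_\tau,\qquad\sqrt\tau\,\|\hat z\|_\tau\le\|y\|_\tau.
$$
Hence $\sqrt\tau\,(\tau+|\sigma|)\|\hat z\|_\tau\le2\|\hat g\|_\tau$. Since $\hat z'=y+\sigma\hat z$, we also get $\sqrt\tau\,\|\hat z'\|_\tau\le3\|\hat g\|_\tau$. It remains to square these two inequalities and sum over~$\omega$ and~$l$.
\end{proof}

\begin{lemma}[Stokes operator]\label{l-Stokes}
Let $\fff\in L^2(D,\R^3)$ and $\www=\Gamma\fff$. If~$\fff$ and~$w_3$ vanish on~$D_c$, then $\tau\|w_3\|_\tau\le3\|\fff\|_\tau$.
\end{lemma}

\begin{proof}
The pressure satisfies $\Delta p=\diver\fff$. Applying~$\Delta$ to $-\Delta w_3+\p_3p=f_3$, we obtain $\Delta^2w_3=\p_3\diver\fff-\Delta f_3$ in the sense of distributions. Fix a horizontal frequency $l\in\Z^2$, let $\hat w\in H^2(0,1)$ and~$\hat\fff$ be the corresponding Fourier coefficients of~$w_3$ and~$\fff$, and set $\kappa=|l|$ and $g=i(l_1\hat f_1+l_2\hat f_2)$. Then $|g|\le\kappa|\hat\fff|$, and
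$$
(\p+\kappa)^2(\p-\kappa)^2\hat w=g'+\kappa^2\hat f_3.
$$
In terms of $y=(\p-\kappa)^2\hat w$ and $z=(\p+\kappa)y-g$, this equation reads
$$
(\p+\kappa)z=\kappa^2\hat f_3-\kappa g,\qquad(\p+\kappa)y=z+g.
$$
The first relation shows that $z\in H^1(0,1)$, and then the second shows that $y\in H^1(0,1)$. Both functions vanish on $(0,c)$. Two applications of~\eqref{1D-plus} give $\|z\|_\tau\le2\kappa\|\hat\fff\|_\tau$ and $\|y\|_\tau\le3\|\hat\fff\|_\tau$.

Since~$\www$ is divergence free and vanishes on~$\p D$, both~$\hat w$ and~$\hat w'$ vanish at~$0$ and~$1$. We may thus apply~\eqref{1D-minus} twice, which gives $\tau\|\hat w\|_\tau\le\|y\|_\tau\le3\|\hat\fff\|_\tau$. Parseval's identity completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l-UC}}
Since $\psi=0$ on $I\times D_c$, equation~\eqref{dual} shows that $w_3=0$ there. Hence Lemma~\ref{l-Stokes} applies with $\fff=\Ra\,T\nabla\psi$ for almost every $t\in I$. Let $\beta(t)=(t-\frac12)(1-t)$. For an integer $n\ge2$, the function $z=\beta^n\psi$ satisfies
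$$
(\p_t+\Delta)z=n\beta'\beta^{n-1}\psi-\uuu\cdot\nabla z-\beta^nw_3.
$$
We take $\tau=n$. Lemma~\ref{l-Stokes} gives $\|\beta^nw_3\|_n\le C\|\nabla z\|_n$, and so, by Lemma~\ref{l-heat},
$$
n^3\|z\|_n^2+n\|\nabla z\|_n^2\le Cn^2\|\beta^{n-1}\psi\|_n^2+C\|\nabla z\|_n^2,
$$
with~$C$ independent of~$n$. For $n\ge C$, the gradient terms can be dropped. Set
$$
m_n:=\|\beta^n\psi\|_n^2=\int_{I\times D}G^n\psi^2,\qquad G=\beta(t)^2e^{(2-x_3)^2}.
$$
Since $\|\beta^{n-1}\psi\|_n^2\le e^4m_{n-1}$, we have proved that $m_n\le Ce^4n^{-1}m_{n-1}$ for large~$n$. Thus~$m_n$ decays faster than any geometric progression, and for each $\e>0$,
$$
\int_{\{G\ge\e\}}\psi^2\le\e^{-n}m_n\to0\quad\mbox{as $n\to\infty$}.
$$
As $G>0$ almost everywhere in $I\times D$, we conclude that $\psi=0$.\qed

\section{Appendix}

\subsection{A criterion for exponential mixing}
Let~$H$ and~$E$ be separable Hilbert spaces, and let the random variables $\eta_k\in E$ satisfy~(D), with law~$\ell$ and support~$\KK$. Let $\sS:H\times E\to H$ be a $C^1$ map, and let $X\subset H$ be a non-empty compact set such that $\sS(X\times\KK)\subset X$. We consider the process~\eqref{RDS} in~$X$ and write $v_m=\sS^m(v_0;\eta_1,\dots,\eta_m)$. For $f:X\to\R$, let $\osc f=\sup f-\inf f$, and let $\Lip f$ be the Lipschitz constant of~$f$.

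\begin{theorem}\label{t-criterion}
Suppose that the following two hypotheses hold.
\begin{itemize}
\item[\bf(H$_1$)]
At each point of $X\times\KK$, the operator~$D_v\sS$ is compact and the operator~$D_\eta\sS$ has dense image.
\item[\bf(H$_2$)]
For any $\delta>0$ there is $m\ge1$ such that, for all $v,v'\in X$, one has $\|\sS^m(v;\boldsymbol\zeta)-\sS^m(v';\boldsymbol\zeta')\|<\delta$ for some $\boldsymbol\zeta,\boldsymbol\zeta'\in\KK^m$.
\end{itemize}
Then there are a stationary measure $\mu\in\PP(X)$ and numbers $C>0$, $q\in(0,1)$ such that, for any Lipschitz function $f:X\to\R$,
$$
\sup_X|\PPPP_kf-\langle f,\mu\rangle|\le Cq^k(\osc f+\Lip f),\quad k\ge0.
$$
\end{theorem}

\begin{proof}
{\it Step~1: Compensation by a shift of the noise.}
Fix a point of $X\times\KK$. By~(H$_1$), the operator~$D_v\sS$ at that point is close in norm to an operator of finite rank $h\mapsto\sum_j\langle h,y_j\rangle z_j$, and each~$z_j$ is close to a vector of $D_\eta\sS(E_N)$ if~$N$ is large. Hence there is a bounded operator $R:H\to E_N$ such that $\|D_v\sS-D_\eta\sS\,R\|<\frac12$. By continuity, the map $h\mapsto\sS(v+h,\eta)-\sS(v,\eta+Rh)$, which vanishes at $h=0$, has derivative of norm less than~$\frac12$ when~$h$ is small and $(v,\eta)$ is near the chosen point. By compactness, there are $r>0$, $N\ge1$, finitely many open balls $U_i\subset H\times E$ covering $X\times\KK$, and bounded operators $R_i:H\to E_N$ such that
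\begin{equation}\label{compensation}
\|\sS(v+h,\eta)-\sS(v,\eta+R_ih)\|\le\tfrac12\|h\|\quad\mbox{for $(v,\eta)\in U_i$, $\|h\|\le r$}.
\end{equation}
We fix Lipschitz functions $\alpha_i:H\times E\to[0,1]$ that vanish outside~$U_i$ and sum to~$1$ on $X\times\KK$.

\smallskip
{\it Step~2: Doeblin--Fortet inequality.}
We claim that, for some $K>0$,
\begin{equation}\label{DF}
\Lip(\PPPP_1f)\le\tfrac12\Lip f+K\osc f.
\end{equation}
By~(D), $\ell$ is the product of a measure on~$E_N^\bot$ and a measure on~$E_N$ with a compactly supported $C^1$ density. Translating this density, we see that
\begin{equation}\label{shift}
\biggl|\int\bigl(F(\eta+\zeta)-F(\eta)\bigr)\ell(\dd\eta)\biggr|\le C\|\zeta\|_E\sup|F|
\end{equation}
for all $\zeta\in E_N$ and all bounded Borel functions $F:E\to\R$.

After subtracting a constant, we extend~$f$ to~$H$ with the same Lipschitz constant and with values in $[0,\osc f]$. Let $v,v+h\in X$. If $\|h\|>r$, then $|\PPPP_1f(v+h)-\PPPP_1f(v)|\le r^{-1}\|h\|\osc f$. If $\|h\|\le r$, we set $g(\eta)=f(\sS(v,\eta))$, $\zeta_i=R_ih$, $\alpha_i(\eta)=\alpha_i(v,\eta)$, and write
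\begin{align*}
\PPPP_1f(v+h)-\PPPP_1f(v)
&=\sum_i\int\alpha_i(\eta)\bigl(f(\sS(v+h,\eta))-g(\eta+\zeta_i)\bigr)\ell(\dd\eta)\\
&\quad+\sum_i\int\bigl(\alpha_i(\eta)-\alpha_i(\eta+\zeta_i)\bigr)g(\eta+\zeta_i)\,\ell(\dd\eta)\\
&\quad+\sum_i\int\bigl((\alpha_ig)(\eta+\zeta_i)-(\alpha_ig)(\eta)\bigr)\ell(\dd\eta).
\end{align*}
By~\eqref{compensation}, the first sum is at most $\frac12\|h\|\Lip f$ in absolute value. The other two are bounded by $C\|h\|\osc f$, the second because the~$\alpha_i$ are Lipschitz and the third by~\eqref{shift}. This proves~\eqref{DF}. Since~$\PPPP_1$ does not increase the oscillation, iteration gives
\begin{equation}\label{DF-m}
\Lip(\PPPP_mf)\le\tfrac12\Lip f+2K\osc f\quad\mbox{for all $m\ge1$}.
\end{equation}

\smallskip
{\it Step~3: Contraction.}
Take~$m$ from~(H$_2$) with $\delta=1/(16K)$. Let~$v_m$ and~$v_m'$ be the states of two independent trajectories issued from $v,v'\in X$. The probability $\IP\{\|v_m-v_m'\|<\delta\}$ is positive, being the measure of an open subset of~$E^{2m}$ that meets the support~$\KK^{2m}$. By Fatou's lemma, it is lower semicontinuous in $(v,v')$, so it is bounded below on $X\times X$ by some $p>0$. The random variable $\osc f-f(v_m)+f(v_m')$ is non-negative, and it is at least $\osc f-\delta\Lip f$ with probability at least~$p$. Its mean value is therefore at least $p(\osc f-\delta\Lip f)$. Since~$v$ and~$v'$ are arbitrary,
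\begin{equation}\label{osc}
\osc(\PPPP_mf)\le(1-p)\osc f+p\delta\Lip f.
\end{equation}
Set $[f]=\osc f+s\Lip f$ with $s=p/(4K)$. Adding~\eqref{osc} to~$s$ times~\eqref{DF-m}, we get
$$
[\PPPP_mf]\le\bigl(1-\tfrac p2\bigr)\osc f+\tfrac34s\Lip f\le q_0[f],\qquad q_0=\max\bigl(1-\tfrac p2,\tfrac34\bigr).
$$
Hence $\osc(\PPPP_kf)\le q_0^{\lfloor k/m\rfloor}[f]$. Since~$X$ is compact and~$\sS$ is continuous, the Bogolyubov--Krylov theorem provides a stationary measure $\mu\in\PP(X)$. The number $\langle f,\mu\rangle=\langle\PPPP_kf,\mu\rangle$ lies between the minimum and the maximum of~$\PPPP_kf$, and the required estimate follows.
\end{proof}

\subsection{Classical facts on linear equations}
\label{s-linear}

\begin{itemize}
\item[\bf(S)]
{\it Stokes problem} (see~\cite[Chapter~I]{Tem79}). For $\fff\in L^2(D,\R^3)$, the problem
$$
-\Delta\www+\nabla p=\fff,\quad\diver\www=0,\quad\www\bigr|_{\p D}=0
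$$
has a solution $(\www,p)\in H^2\times H^1$, with~$\www$ unique. The operator $\Gamma:\fff\mapsto\www$ is bounded from~$L^2$ to~$H^2$ and symmetric in~$L^2$.

\item[\bf(L)]
{\it Lions' theorem} (see~\cite[Chapter~3]{LM72}). Let $I=[t_0,t_1]\subset J$, and let $L(t):V\to V'$ be a measurable family of operators of norm at most~$K$ such that $\langle L(t)\theta,\theta\rangle\ge\frac14\|\nabla\theta\|^2-K\|\theta\|^2$. Then $\theta\mapsto(\theta(t_0),\p_t\theta+L\theta)$ is an isomorphism from~$\XX(I)$ onto $H\times L^2(I,V')$. The norms of~$\theta$ in~$\XX(I)$ and in~$C(I,H)$ are at most~$C(K)$ times the norm of its image.

\item[\bf(P)]
{\it Parabolic regularity.} If $z\in\XX$, $z(0)=0$, and $h=(\p_t-\Delta)z$, then
$$
\|z\|_{C(J,V)}+\|z\|_{L^2(J,H^2)}\le C\|h\|_{L^2(J,H)},\qquad
\|z\|_{C(J,H^2)}\le C\|h\|_{L^2(J,V)},
$$
whenever the right-hand sides are finite. Both estimates follow by expanding~$z$ in eigenfunctions of the Dirichlet Laplacian.
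\end{itemize}

\end{document}
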